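\documentclass[a4paper]{article}
\usepackage[left=2.3cm,right=2.3cm,top=2.9cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec,hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumptions}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}\newcommand{\E}{\mathbb{E}}\newcommand{\X}{\mathbf{X}}
\newcommand{\1}{\mathbf{1}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cV}{\mathcal{V}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathsf{d}}\newcommand{\sA}{\mathsf{A}}\newcommand{\J}{\mathrm{J}}
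\newcommand{\dd}{\mathrm{d}}\newcommand{\HS}{{\rm H}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title{Fluctuations of Berezin--Toeplitz determinantal processes\\ with measurable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determinantal process formed by free fermions in the first Landau level, confined by a potential $V$ below an energy $\mu$. Deleporte and Lambert obtained Szeg\H{o}-type asymptotics for its smooth linear statistics when $V$ is smooth and the edge $\{V=\mu\}$ is regular and connected. We show that Gaussian fluctuations require no regularity of $V$. It suffices that $V-\mu$ be measurable, change sign across a $C^1$ curve, and be comparable in size to a power of the distance to that curve. The Hamiltonian flow, which need not exist, is replaced by a bi-Lipschitz parametrisation of the edge. We allow test functions in $H^1$ and edges with any number of components. Every limit law is then a Gaussian plus an independent discrete term caused by resonances, and this term vanishes for generic potentials.
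\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{General setting.}
Equip $\C$ with the measure $\dd\gamma=\pi^{-1}\dd^2z$. For real $N\ge1$, the kernel
\[
P_N(x,y)=Ne^{N(x\bar y-|x|^2/2-|y|^2/2)}
\]
projects $L^2(\C,\gamma)$ onto the Fock--Bargmann space $\cB_N$. A potential $V:\C\to\R$ defines, through its quadratic form, the \emph{Berezin--Toeplitz operator} $H_N=P_NVP_N$ on $\cB_N$. When $\Pi_N=\1\{H_N\le\mu\}$ has finite rank, it is the kernel of a determinantal point process $\X$. For $V=|z|^2$ this is the Ginibre ensemble. The fluctuations of a linear statistic $\X(f)$ are described by
\[
\Upsilon(f;\Pi):=\log\E_\Pi\big[e^{\X(f)-\E_\Pi\X(f)}\big]=\log\det\big(1+\Pi(e^f-1)\Pi\big)-\tr(\Pi f\Pi),
\]
which is a non-negative convex function of $f$.

Deleporte and Lambert \cite[Theorem 1.2]{DL} assume that $V$ is confining and $C^\infty$ near $\{V\le\mu\}$, and that $\{V=\mu\}$ is a single curve on which $\nabla V\neq0$. For smooth $f$ they prove that $\Upsilon(f;\Pi_N)\to\frac12(\Sigma^1(f)+\Sigma^2(f))$. Here $\Sigma^2$ is a Dirichlet energy in the droplet $\{V<\mu\}$, and $\Sigma^1$ is the $H^{1/2}$ energy of $f$ along the edge, parametrised by the Hamiltonian flow of $V$. They expect resonances to be generically absent when the edge has several components.

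Both this statement and its proof rest on classical dynamics. The purpose of this article is to show that the Gaussian behaviour does not depend on it.

\subsection{Rough potentials.}
Let $\cD\subset\C$, the \emph{droplet}, be a non-empty bounded open set with Lipschitz boundary. The \emph{edge} $\Gamma=\partial\cD$ has components $\Gamma_1,\dots,\Gamma_n$, and $\sd$ is the signed distance to $\Gamma$, negative in $\cD$. Fix a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(2t)\le C\omega(t)$, for instance $\omega(t)=t^p$ with $p\ge0$.

\begin{assumption}\label{ass}
The function $V:\C\to\R$ is measurable, $\mu\in\R$, and the following hold.
\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item[a)] For some $C\geq 1$ and some Lipschitz function $\varphi\ge0$ on $\C$,
\[
C^{-1}\le\frac{V-\mu}{\sgn(\sd)\,\omega(\min(|\sd|,1))\,e^{\varphi}}\le C\qquad\text{almost everywhere.}
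\]
\item[b)] Either (b1) $\Gamma$ is of class $C^1$; or (b2) there is a smooth vector field $Y$ such that, near $\Gamma$, one has $Y\cdot\nabla\sd\ge1$ almost everywhere and $Y\cdot\nabla V\ge0$ in the sense of distributions.
\end{itemize}
\end{assumption}

The potentials of \cite{DL} satisfy a) and (b1) with $\omega(t)=t$. So does their product $\mu+b\,(V-\mu)$ with \emph{any} measurable function $b$ bounded above and below by positive constants. In case (b1) we assume neither continuity nor monotonicity. Case (b2) allows corners, as for $V=\max(|\re z|,|\im z|)$. The choice $\omega=1$ allows jumps across the edge, and $\omega(t)=t^p$ with $p>1$ allows $\nabla V$ to vanish along the whole edge.

Besides $\Pi_N=\1\{H_N\le\mu\}$, we admit any orthogonal projection such that
\begin{equation}\label{Fermi}
\1\{H_N<\mu_N\}\le\Pi_N\le\1\{H_N\le\mu_N\},\qquad \mu_N=\mu+O\big(N^{-1/2}\omega(N^{-1/2})\big).
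\end{equation}
The error is of the order of the level spacing, so a bounded number of particles may be added or removed. A \emph{test function} is a real function $f=f_0+f_\infty$, where $f_0\in H^1(\C)$ and $f_\infty$ is measurable, vanishes near $\overline\cD$, and is $O(1+|z|)$.

\subsection{Fluctuation results.}
Let $\T=\R/2\pi\Z$. A \emph{clock} is a family of bi-Lipschitz parametrisations $\T\ni\theta\mapsto z^j_\theta\in\Gamma_j$, $1\le j\le n$. Given a clock and a test function, whose trace on $\Gamma$ lies in $H^{1/2}$, put
\[
\widehat f_{j,k}=\int_\T f(z^j_\theta)e^{-ik\theta}\frac{\dd\theta}{2\pi},\qquad
\Sigma^1(f)=\sum_{j=1}^n\sum_{k\ge1}k|\widehat f_{j,k}|^2,\qquad
\Sigma^2(f)=\frac14\int_\cD|\nabla f|^2\dd\gamma .
\]
We write $\Sigma=\Sigma^1+\Sigma^2$ and $F=\operatorname{diag}(\widehat f_{1,0},\dots,\widehat f_{n,0})$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass} and \eqref{Fermi}, every sequence $N\to\infty$ has a subsequence with the following property. There are a clock and an orthogonal projection $q$ on $\C^n$ such that, for every test function $f$,
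\begin{equation}\label{main}
\Upsilon(f;\Pi_N)\to\tfrac12\Sigma(f)+\Upsilon(F;q).
\end{equation}
In particular, with convergence of all moments,
\[
\X(f)-\E\X(f)\Longrightarrow\sqrt{\Sigma(f)}\,\mathcal G+\sum_{j=1}^n\widehat f_{j,0}\,(\xi_j-\E\xi_j),
\]
where $\mathcal G$ is a standard real Gaussian and $\xi\in\{0,1\}^n$ is an independent determinantal process with kernel $q$.

If $\Gamma$ is connected, the discrete term vanishes. In that case, without passing to a subsequence, $\Var\X(f)$ is bounded and
\[
\E\, e^{\X(f)}=\exp\big(\E\X(f)+\tfrac12\Var\X(f)+o(1)\big)\qquad\text{as }N\to\infty .
\]
\end{theorem}

The clock is determined by the eigenfunctions. For a connected edge, the measure $\dd\theta/2\pi$ on $\Gamma$ is the weak limit of $|u|^2\gamma$, where $u$ is the highest occupied eigenfunction. The clock can be computed as soon as $V$ has a profile at almost every point of the edge. Let $\dd s$ denote arclength and $\nu(x)$ the outer normal.

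\begin{theorem}\label{thm:clock}
Suppose that along the subsequence, for almost every $x\in\Gamma$,
\[
\frac{V(x+z/\sqrt N)-\mu}{\omega(1/\sqrt N)}\to W_x\big(z\cdot\nu(x)\big)
\]
as distributions in $z$, for some function $W_x$ on $\R$. Then $E_x(k)=\sqrt{2/\pi}\int_\R W_x(t)e^{-2(t-k)^2}\dd t$ has a single zero $k_x$, and on each $\Gamma_j$ the measure $\dd\theta$ is proportional to $\dd s/E_x'(k_x)$.
\end{theorem}

If $\omega(t)=t$ and $V$ is differentiable at almost every point of $\Gamma$, this measure is $\dd s/|\nabla V|$, the time of the Hamiltonian flow. Hence \cite[Theorem 1.2]{DL} holds for $C^1$ potentials and $H^1$ test functions. If $V$ jumps between two constants, the clock is arclength.

The term $\Upsilon(F;q)$ vanishes when $q$ is diagonal. We call $(V,\mu)$ \emph{non-resonant} along a set of values of $N$ if, for $\Pi_N=\1\{H_N\le\mu\}$, the matrix $q$ can be taken diagonal in every limit \eqref{main} along that set. The next result confirms the expectation of \cite{DL}.

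\begin{theorem}\label{thm:generic}
\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item[i)] Fix $V$. For almost every $\mu$ at which Assumptions~\ref{ass} hold, $(V,\mu)$ is non-resonant along the integers.
\item[ii)] Let $(V,\mu)$ satisfy Assumptions~\ref{ass}, with $V$ of class $C^1$ near $\Gamma$ and $\nabla V\ne0$ on $\Gamma$. Let $\chi_j\in C_c^\infty(\C,\R)$ have disjoint supports, with $\chi_j=1$ near $\Gamma_j$. For almost every small $a\in\R^n$, the pair $(V+\sum_ja_j\chi_j,\mu)$ is non-resonant along all real $N$.
\end{itemize}
\end{theorem}

In case ii), $\Upsilon(f;\Pi_N)\to\frac12\Sigma(f)$ as $N\to\infty$, with the Hamiltonian clock on each component. The following examples show that the subsequence, the discrete term and the size condition cannot be removed from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:ex}
Each of the following occurs for some $f\in C_c^\infty(\C,\R)$.
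\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item[i)] $V$ is Lipschitz and satisfies Assumptions~\ref{ass} with $\cD$ the unit disc and $\omega(t)=t$, but $\Var\X(f)$ has no limit.
\item[ii)] $V$ is smooth, $\cD$ consists of two discs, Assumptions~\ref{ass} and \eqref{Fermi} hold, and $\X(f)-\E\X(f)$ converges to the uniform law on $\{\pm\frac12\}$.
\item[iii)] $V$ is continuous and confining, $V-\mu$ has the sign of $|z|-1$, and $\Var\X(f)$ is unbounded.
\end{itemize}
\end{proposition}

We do not treat energies at which $V-\mu$ vanishes to different orders at different points of the edge, such as the level of a saddle point.

\begin{remark}
The $H^1$ condition is necessary inside the droplet. Indeed, \eqref{diag} below gives $|\Pi_N(x,y)|\ge cN$ for $|x-y|\le N^{-1/2}$ on compact subsets of $\cD$, once $N$ is large. Since $\Var\X(f)=\frac12\iint|f(x)-f(y)|^2|\Pi_N(x,y)|^2$, a bounded variance forces $\nabla f\in L^2(\cD)$, by the characterisation of $H^1$ in \cite{BBM}. For the Ginibre ensemble this argument is in \cite{LMO}.
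\end{remark}

\begin{remark}
In \cite{DL} the bulk variance is printed with the factor $\frac12$. The correct factor is $\frac14$, as in \cite{RV}. For the Ginibre matrix, $\X(\re z)$ is the real part of the trace and has variance $\frac12$, while $\Sigma^1(\re z)=\frac14$.
\end{remark}

\subsection{Related central limit theorems.}
Rider and Vir\'ag \cite{RV} found the splitting of the variance into bulk and edge terms for the Ginibre ensemble. It was extended to normal matrices in \cite{AHM} and to Coulomb gases in \cite{LS}. Discrete corrections appear in these models when the droplet is disconnected \cite{ACC}.

The closest work is \cite{DL}; see \cite{OLMSE} for the physics of anisotropic droplets. Ioos \cite{Io} treats K\"ahler manifolds of any dimension, for smooth test functions, when $V$ generates a circle action. Kordyukov \cite{Ko} considers Landau levels of Bochner--Schr\"odinger operators. Indicator potentials lead to the ensembles of \cite{AGR}, where the one-point intensity is studied. For one-dimensional Schr\"odinger operators with several wells, \cite[Theorem 2]{DL1} proves Gaussian fluctuations for almost every perturbation of a smooth potential, along polynomially decreasing sequences of Planck constants, and leaves the resonant case open. The perturbation in Theorem~\ref{thm:generic}~ii) is borrowed from there.

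Our bound on exponential moments (Proposition~\ref{prop:MT}) is of Moser--Trudinger type. Berman \cite{Be} proved a sharp such inequality for the full Bergman projection on the sphere, and Breuer and Duits \cite{BD} proved a general bound for bounded test functions.

\subsection{Proof strategy and techniques.}
Suppose that $P_N(V-\mu)u=0$ with $u\in\cB_N$. Testing against $hu$ with $h$ holomorphic gives, formally,
\[
\int (V-\mu)\,\re h\,|u|^2=0.
\]
Near a flat edge one can choose $\re h$ with the sign of $V-\mu$, and the integrand is then non-negative. This is our substitute for the derivative of $V$. The proof has three steps.
\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item[1] In Section~\ref{sec:est} we turn this observation into a lower bound for the edge current. It gives the sharp decay of $\Pi_N$ along the edge, and then uniform exponential moments on $H^1$.
\item[2] In Section~\ref{sec:edge} we pass to the limit at the scale of the level spacing. The limit is a first-order operator on $\Gamma$ with a bounded positive velocity. An index computation shows that it has exactly one channel on each component, and a change of time makes it a Fourier multiplier.
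\item[3] Section~\ref{sec:bulk}, which depends only on Section~\ref{sec:est}, computes the bulk term.
\end{itemize}
Several ideas come from earlier work. Positive commutators were used for edge states of monotone walls in \cite{DP,FGW}. Orthogonality relations for holomorphic multiples of an eigenfunction appear in \cite{AD}. The weighted estimates follow Combes and Thomas \cite{CT}. The index step is a form of the bulk--edge correspondence \cite{EG}, and the final computation follows the Wiener--Hopf approach to Szeg\H{o}'s theorem \cite{Wi}.

\subsection{Notations.}
Integrals are taken against $\gamma$ unless stated otherwise, and scalar products are antilinear in the first variable. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, $Q^\perp=1-Q$ for a projection $Q$, and $(\beta_1,\beta_2)^\perp=(\beta_2,-\beta_1)$ for a vector. The constants $C,c>0$ do not depend on $N$, which is large. The class $\cS$ consists of the smooth functions on $\C$ that are constant outside a compact set.

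\section{Estimates in the bulk and at the boundary}\label{sec:est}

Put $L=\sqrt N$ and dilate the plane by $L$. Then $P_N$, $\cB_N$, $\Pi_N$ become $P=P_1$, $\cB=\cB_1$, $\Pi$. A function or vector field $g$ becomes $g_L=g(\cdot/L)$. Set
\[
d=L\,\sd_L,\qquad W=\frac{V_L-\mu}{\omega(1/L)},\qquad H=PWP,\qquad \lambda_F=\frac{\mu_N-\mu}{\omega(1/L)}=O(1/L).
\]

\subsection{Basic estimates.}
A weight $w>0$ is \emph{tempered} if $w(x)\le Ce^{C|x-y|}w(y)$. It is \emph{$\kappa$-slow} if it is bounded and Lipschitz with $|\nabla w|\le\kappa w$; we always take $\kappa\le1$. By assumption a), the weight
\[
m=\omega\big(\min((1+|d|)/L,1)\big)\,e^{\varphi_L}/\omega(1/L)
\]
is tempered and satisfies, for every $\sigma>0$,
\begin{equation}\label{m}
1\le m\le C(1+|d|)^Ce^{C|d|/L},\qquad |W|\le Cm,\qquad W\sgn d\ge c_\sigma m\ \text{ on }\{|d|\ge\sigma\}.
\end{equation}
The operator $H$ is bounded below, with form domain $\cB\cap L^2(m)$.

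We recall standard facts about $u\in\cB$, and write $\rho=|u|^2$ throughout. One has $|P(x,y)|=e^{-|x-y|^2/2}$ and the mean value inequality
\begin{equation}\label{mean}
\rho(x)\le C\int_{B(x,1)}\rho .
\end{equation}
If $u=Ge^{-|z|^2/2}$, put $\sA u=(G'-\bar zG)e^{-|z|^2/2}$. Then $\bar u\,\sA u=\partial\rho$, and the reproducing formula gives
\begin{equation}\label{A}
\int P(x,y)(y-x)u(y)=0,\qquad\int P(x,y)\overline{(y-x)}u(y)=\sA u(x).
\end{equation}
The second kernel defines $\sA$ on $L^2(\C)$, with $\sA^*\sA=P$. By Schur's test, kernels with Gaussian decay are bounded on $L^2(w)$ for tempered $w$. In particular $\int w|\nabla\rho|\le C\int w\rho$.

\begin{lemma}\label{lem:mult}
Let $h:\C\to\R$ and $\beta:\C\to\R^2$ be bounded. Let $b$ be a bounded tempered weight such that $|h(y)-h(x)-\beta(x)\cdot(y-x)|\le b(x)e^{C|x-y|}$. Then for $u\in\Dom H$,
\[
\langle hu,Hu\rangle=\int W\Big(h\rho+\tfrac14\beta\cdot\nabla\rho-\tfrac i4\beta^\perp\cdot\nabla\rho\Big)+O\Big(\int bm\rho\Big).
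\]
\end{lemma}

\begin{proof}
By \eqref{A}, $P(hu)=hu+\frac12(\beta_1+i\beta_2)\sA u+r$, where $|r(x)|\le b(x)\int e^{C|x-y|-|x-y|^2/2}|u(y)|$. Insert this in $\langle hu,Hu\rangle=\int W\overline{P(hu)}\,u$, and bound the contribution of $r$ by Schur's test.
\end{proof}

\begin{lemma}\label{lem:ell}
There are $R,\kappa_0,c_0>0$ with the following property. Let $S=\{|d|\le R\}$ and $\eta=\max(-1,\min(d/R,1))$. If $w$ is $\kappa_0$-slow, $|\re\zeta|\le2c_0$ and $u\in\Dom H$, then
\begin{equation}\label{ell}
c\int wm\rho\le\re\langle w\eta u,(H-\zeta)u\rangle+C\int_Sw\rho .
\end{equation}
If moreover $\tau=|\im\zeta|>0$ and $w$ is $\kappa_0\min(\tau,1)$-slow, then
\begin{equation}\label{CT}
\tau\int w\rho\le C\int w\,|u|\,|(H-\zeta)u| .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:mult} with $h=w\eta$, $\beta=0$ and $b=C(\kappa_0+1/R)w$. For small $c_0$ we have $(W-\re\zeta)\eta\ge cm$ outside $S$, with $c$ independent of $R\ge1$. On $S$, both $W$ and $m$ are bounded. The error term is absorbed if $R$ is large and $\kappa_0$ is small, which gives \eqref{ell}.

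Taking $h=w$ and imaginary parts gives
\[
\tau\int w\rho\le\int w|u||(H-\zeta)u|+C\kappa_0\min(\tau,1)\int wm\rho .
\]
Bound the last integral by \eqref{ell} and decrease $\kappa_0$.
\end{proof}

With $w=e^{-\kappa_0|\cdot-x|}$, the bounds \eqref{mean} and \eqref{ell} give
\begin{equation}\label{transfer}
\rho(x)\le C\int_Se^{-\kappa_0|\cdot-x|}\rho+C\int e^{-\kappa_0|\cdot-x|}|u||(H-\zeta)u| .
\end{equation}

\begin{lemma}\label{lem:Agmon}
The operators $e^{\kappa_0d_+/2}\1\{H\le c_0\}$ and $e^{\kappa_0d_-/2}\1\{H\ge-c_0\}$ are bounded uniformly in $L$. Consequently $\1\{H\le c_0\}$ has rank $O(L^2)$, and
\begin{equation}\label{diag}
\Pi(x,x)\le Ce^{-\kappa_0d_+(x)},\qquad(P-\Pi)(x,x)\le Ce^{-\kappa_0d_-(x)} .
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\Ran\1\{H\le c_0\}$ let $u_s=e^{s(H-2c_0)}u$, so that $\|u_s\|\le e^{-c_0s}\|u\|$. Take $w=e^{\kappa_0\min(d_+,K)}$ with $K>0$. By \eqref{ell},
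\[
\frac{\dd}{\dd s}\int w\eta|u_s|^2\ge-C\|u_s\|^2 .
\]
Integration over $s\ge0$ gives $\int w\eta\rho\le C\|u\|^2$. Since $w\eta\ge-1$ everywhere and $\eta=1$ on $\{d\ge R\}$, the first bound follows as $K\to\infty$. For the second, use $u_s=e^{-s(H+2c_0)}u$ and $w=e^{\kappa_0d_-}$.

The diagonal of a projection onto a subspace of $\cB$ is the supremum of $|u(x)|^2$ over the unit vectors of that subspace. Thus \eqref{mean} gives the remaining claims.
\end{proof}

\subsection{Positivity of the edge current.}
Let $Y$ be a smooth vector field with $Y\cdot\nabla\sd\ge c$ near $\Gamma$. The same inequality holds, with a smaller constant, for a mollification of $\sd$. The zero set of this mollification is a smooth curve, and each trajectory of $Y$ in a small collar of $\Gamma$ meets both that curve and $\Gamma$ exactly once.

Parametrise each component of the curve by $\T$, and extend the parameter as a constant along trajectories. This gives a smooth map $\vartheta$ from a collar of each $\Gamma_j$ to $\T$. In flow-box coordinates $\Gamma_j$ is a Lipschitz graph, so $\vartheta:\Gamma_j\to\T$ is bi-Lipschitz. Orient $\vartheta$ so that $\nabla^\perp\vartheta$ is a positive multiple of $Y$. Then $\vartheta$ increases along the positively oriented boundary of $\cD$.

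\begin{lemma}\label{lem:chiral}
There are a compactly supported field $Y$ as above and $\kappa_1>0$ such that, for all $\kappa_1$-slow $w$ and all $u\in\Dom H$,
\[
\int wm\rho\le-C\int wW\,Y_L\cdot\nabla\rho+C\int w|u||Hu| .
\]
\end{lemma}

\begin{proof}
\emph{Case (b1).} Let $K\ge2$ and $0<\delta<\frac14$. Choose $Y$ with $|Y|\le2$ and $|Y-\nu|\le\delta$ on $\Gamma$. Put $\tilde d=\max(-K,\min(d,K))$. Almost everywhere, $\nabla d$ is the normal at a nearest point of $L\Gamma$. Since $\nu$ is uniformly continuous, for large $L$ we have
\[
|\tilde d(y)-\tilde d(x)-Y_L(x)\cdot(y-x)|\le2\delta|x-y|\qquad\text{if }|d(x)|+|x-y|\le K.
\]
For all other pairs the left side is at most $3|x-y|$, and $e^{|d(x)|+|x-y|-K}\ge1$. So Lemma~\ref{lem:mult} applies with $h=w\tilde d$, $\beta=wY_L$ and
\[
b=Cw\big(\delta+\kappa_1K+\min(1,e^{|d|-K})\big).
\]
Its real part gives, with $C$ independent of $K,\delta,\kappa_1$,
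\begin{equation}\label{key}
\begin{aligned}
-\tfrac14\int wW\,Y_L\cdot\nabla\rho\ \ge\ &\int wW\tilde d\,\rho-K\int w|u||Hu|\\
&-C\big(\delta+\kappa_1K+e^{-K/2}\big)\int wm\rho-C\int_{|d|\ge K/2}wm\rho .
\end{aligned}
\end{equation}
Now $W\tilde d\ge0$. The set $\{|d|\le\sigma\}$ has area $O(\sigma)$ in each unit disc, so \eqref{mean} gives $\int_{|d|\le\sigma}wm\rho\le C\sigma\int wm\rho$. Fixing a small $\sigma$ and using \eqref{m}, we find
\[
\int wW\tilde d\,\rho\ge c\int wm\rho+cK\int_{|d|\ge K/2}wm\rho ,
\]
with $c$ independent of $K$. Choose $K$ large, and then $\delta$ and $\kappa_1$ small, to absorb the second line of \eqref{key}.

\emph{Case (b2).} Cut off the given field, so that $\mathfrak m=Y_L\cdot\nabla W$ is a positive measure on $\C$. Integration by parts gives
\begin{equation}\label{ibp}
\int w\rho\,\dd\mathfrak m\le-\int wW\,Y_L\cdot\nabla\rho+C(\kappa_1+1/L)\int wm\rho .
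\end{equation}
For $\xi\in L\Gamma$, let $I_\xi$ be the arc of the trajectory of $Y_L$ through $\xi$ on which $|d|\le1$. It has bounded length, and by \eqref{m} the function $W$ increases by at least $c$ along almost every such arc. In flow-box coordinates this yields
\[
\int w\rho\,\dd\mathfrak m\ge c\int_{L\Gamma}w(\xi)\min_{I_\xi}\rho\,|\dd\xi| .
\]
Fix $R'>R+1$ such that $I_\xi\subset B(x,R'-1)$ whenever $|\xi-x|\le1$. We claim that for each $\epsilon>0$, all large $L$, all $x\in L\Gamma$ and all $u\in\cB$,
\[
\int_{B(x,R+1)}\rho\le C_\epsilon\int_{L\Gamma\cap B(x,1)}\min_{I_\xi}\rho\,|\dd\xi|+\epsilon\int_{B(x,R')}\rho .
\]
Otherwise, take a sequence of counterexamples with $L,C_\epsilon\to\infty$. Normalise the last integral to $1$ and move $x$ to $0$ by a magnetic translation. Montel's theorem gives a non-zero limit on $B(0,R')$, which is a holomorphic function times a Gaussian. The arcs straighten into a family of parallel lines. By Fatou's lemma, the limit has a zero in $\overline{B(0,R'-1)}$ on almost every line of this family, which is impossible.

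Integrating the claim against $w(x)|\dd x|$ on $L\Gamma$ gives $\int_Sw\rho\le CC_\epsilon\int w\rho\,\dd\mathfrak m+C\epsilon\int w\rho$. Combine this with \eqref{ell} and \eqref{ibp}. Choose first $\epsilon$ and then $\kappa_1$ small.
\end{proof}

We fix this field $Y$ and the associated $\vartheta$. Let $X$ be the product of $Y$ with a positive function in $\cS$, chosen so that $X=\nabla^\perp\vartheta$ near $\Gamma$. Define the \emph{current}
\[
\J[u]=-\tfrac12W\,X_L\cdot\nabla|u|^2 .
\]
The positive factor can be absorbed in the weight. Thus, after decreasing $\kappa_1$, we have for all $\kappa_1$-slow $w$
\begin{equation}\label{current}
\int wm\rho\le C\int w\,\J[u]+C\int w|u||Hu|,\qquad\int w\,|\J[u]|\le C\int wm\rho .
\end{equation}
The next bound shows that $H$ behaves as a derivative along a curve of length $L$.

\begin{lemma}\label{lem:Sob}
There is $\epsilon\in(0,\kappa_0/2]$ such that for $1/L\le\tau\le1$, $x\in\C$ and $u\in\Dom H$,
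\[
\rho(x)\le C\int e^{-\epsilon\tau|\cdot-x|}\big(|u||Hu|+\tau\rho\big).
\]
\end{lemma}

\begin{proof}
Let $w_0=e^{-\epsilon\tau|\cdot-x|}$ and fix a small $\delta>0$. If $|d(x)|\ge\delta L$, the claim follows from \eqref{transfer}, because $e^{-\kappa_0|\cdot-x|}\le C\tau w_0$ on $S$.

Otherwise the disc $B(x,\delta/\tau)$ lies in the collar. On it, $s=L(\vartheta_L-\vartheta_L(x))$ is a real function with $\nabla^\perp s=X_L$ and $\nabla^2s=O(1/L)$. Let $\chi$ be a cutoff in this disc, with $\chi(x)=1$ and $\nabla^k\chi=O(\tau^k)$. Let $\Psi$ be the odd primitive of $1/\cosh$; it is bounded and $|\Psi''|\le\Psi'$. Put
\[
g=\chi\,\Psi(\epsilon s),\qquad w=\chi\,\Psi'(\epsilon s)+\epsilon^{-1}\tau w_0 .
\]
With constants independent of $\epsilon$, the weight $w$ is $C\epsilon$-slow, and
\[
\nabla^\perp g=\epsilon wX_L+O(\tau w_0),\qquad|\nabla^2g|\le C(\epsilon^2w+\tau w_0).
\]
The imaginary part of Lemma~\ref{lem:mult}, with $h=g$ and $\beta=\nabla g$, gives
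\[
\epsilon\int w\,\J[u]\le C\int w_0|u||Hu|+C\int(\epsilon^2w+\tau w_0)m\rho .
\]
For a small fixed $\epsilon$, \eqref{current} now implies $\int wm\rho\le C\int w_0(|u||Hu|+\tau m\rho)$. The factor $m$ on the right is removed by \eqref{ell}. We conclude by \eqref{mean}, since $w(x)\ge1$.
\end{proof}

\subsection{Decay of the correlation kernel.}

\begin{proposition}\label{prop:kernel}
For $1/L\le\tau\le c_0$,
\begin{equation}\label{dos}
\1\{|H|\le\tau\}(x,x)\le C\tau e^{-c|d(x)|},
\end{equation}
so $H$ has at most $C\tau L$ eigenvalues in $[-\tau,\tau]$. Moreover, for all $x,y\in\C$,
\begin{equation}\label{kernel}
|\Pi(x,y)|\le Ce^{-c|x-y|}+C\,\frac{e^{-c|d(x)|-c|d(y)|}}{1+|x-y|}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:Sob} bounds the left side of \eqref{dos} by $C\tau$. Summing \eqref{transfer} over the eigenfunctions, with $\zeta$ equal to the eigenvalue, adds the factor $e^{-c|d(x)|}$.

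By \eqref{dos} we can choose $|\lambda|\le1/L$ at distance at least $c/L$ from the spectrum. The difference $\Pi-\1\{H<\lambda\}$ involves $O(1)$ eigenfunctions, and its kernel is $O(L^{-1}e^{-c|d(x)|-c|d(y)|})$. This is acceptable in \eqref{kernel}, since $|x-y|\le CL+|d(x)|+|d(y)|$. Next,
\[
\1\{H<\lambda\}=\frac P2-\frac1{2\pi}\lim_{T\to\infty}\int_{-T}^TG_t\,\dd t,\qquad G_t=(H-\lambda-it)^{-1}.
\]
Let $p_y=P(\cdot,y)$ and $u=G_tp_y=G_t(\cdot,y)$. We distinguish three ranges of $t$.

If $1/L\le|t|\le1$, Lemma~\ref{lem:Sob} and \eqref{CT} with $\tau=|t|$ give
\[
|u(x)|^2\le C\int e^{-\epsilon|t||\cdot-x|}|u||p_y|\le C\|u\|_\infty e^{-\epsilon|t||x-y|}.
\]
Hence $\|u\|_\infty\le C$ and $|G_t(x,y)|\le Ce^{-c|t||x-y|}$.

If $|t|<1/L$, the choice of $\lambda$ gives $\|u\|^2\le C\|G_{1/L}p_y\|^2=CL\im G_{1/L}(y,y)\le CL$. Lemma~\ref{lem:Sob} with $\tau=1/L$ then gives $\|u\|_\infty\le C$.

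Since $S$ has diameter $O(L)$, the bound $|G_t(x,y)|\le Ce^{-c|t||x-y|}$ therefore holds on $S\times S$ for all $|t|\le1$. Applying \eqref{transfer} in each variable extends it to
\[
|G_t(x,y)|\le Ce^{-c|x-y|}+Ce^{-c|d(x)|-c|d(y)|-c|t||x-y|},\qquad x,y\in\C,\ |t|\le1 .
\]
The integral of this bound over $|t|\le1$ has the form \eqref{kernel}.

If $|t|\ge1$, write $u=\frac itp_y-\frac itG_t(H-\lambda)p_y$, and note that $|(H-\lambda)p_y|\le Cm(y)e^{-|\cdot-y|}$. By \eqref{CT}, Cauchy--Schwarz and \eqref{mean},
\[
|G_t(x,y)-\tfrac itP(x,y)|\le Ct^{-2}m(y)e^{-c|x-y|}.
\]
This proves \eqref{kernel} with an extra factor $m(y)\le Ce^{C|d(y)|}$ in the first term. The factor is harmless when $|x-y|\ge K|d(y)|$ with $K$ large. In the opposite case, \eqref{diag} and Cauchy--Schwarz give directly $|\Pi(x,y)|\le|P(x,y)|+Ce^{-c|d(y)|}\le Ce^{-c|x-y|/K}$.
\end{proof}

\subsection{Exponential moments.}

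\begin{proposition}\label{prop:MT}
For every real $f\in H^1(\C)$, one has $0\le\Upsilon(f;\Pi_N)\le\exp(C\|\nabla f\|_2^2)-1$.
\end{proposition}

\begin{proof}
The Dirichlet norm is invariant under dilations, so we work with $\Pi$. By truncation and Fatou's lemma we may assume that $f$ is bounded. On $\Ran\Pi$, the product of the positive matrices $\Pi e^{\pm f}\Pi$ has positive eigenvalues. Since $\log t\le t-1$,
\[
\Upsilon(f;\Pi)+\Upsilon(-f;\Pi)=\log\det_{\Ran\Pi}(\Pi e^f\Pi e^{-f}\Pi)\le\iint\big(\cosh(f(x)-f(y))-1\big)|\Pi(x,y)|^2 .
\]
It is therefore enough to prove, for every even $p\ge2$, that
\begin{equation}\label{moments}
\iint|f(x)-f(y)|^p|\Pi(x,y)|^2\le\big(C\sqrt p\,\|\nabla f\|_2\big)^p .
\end{equation}
Take a Littlewood--Paley decomposition $f=\sum_{j\in\Z}f_j$, with $f_j$ at frequency $2^{-j}$. Put $a_j=\|\nabla f_j\|_2$, so that $\|a\|_{\ell^2}\le C\|\nabla f\|_2$. Let $F_j$ be the convolution of $|f_j|$ with $4^{-j}(1+2^{-j}|\cdot|)^{-4}$. Then
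\[
|f_j(x)-f_j(y)|\le C\min(1,2^{-j}|x-y|)\big(F_j(x)+F_j(y)\big),\qquad\|F_j\|_\infty\le Ca_j,\qquad\|F_j\|_2\le C2^ja_j .
\]
For $p\ge4$, interpolation and Cauchy--Schwarz give
\[
\|f(\cdot+h)-f\|_p\le C\sum_j\min(1,2^{-j}|h|)4^{j/p}a_j\le C\sqrt p\,|h|^{2/p}\|a\|_{\ell^2}.
\]
For $p=2$ we have simply $\|f(\cdot+h)-f\|_2\le|h|\|\nabla f\|_2$. This handles the first term of \eqref{kernel}.

For the second term, the measure $\sigma=e^{-2c|d|}\gamma$ satisfies $\sigma(B(x,r))\le Cr$ for all $x,r$. Hence $\int F_j^2\dd\sigma\le C2^{-j}\|f_j\|_2^2\le C2^ja_j^2$, and so $\|F_j\|_{L^p(\sigma)}\le C2^{j/p}a_j$. Let $\sigma_k$ be the restriction of $|x-y|^{-2}\sigma\otimes\sigma$ to $\{2^k\le|x-y|<2^{k+1}\}$. Its marginals are at most $C2^{-k}\sigma$, so
\[
\|f(x)-f(y)\|_{L^p(\sigma_k)}\le C\sum_j\min(1,2^{k-j})2^{(j-k)/p}a_j\le C\sum_j2^{-|j-k|/p}a_j .
\]
By Young's inequality with $\frac1r=\frac12+\frac1p$, the $\ell^p$ norm in $k$ of the right side is at most $C\|2^{-|\cdot|/p}\|_{\ell^r}\|a\|_{\ell^2}\le C\sqrt p\,\|a\|_{\ell^2}$. This proves \eqref{moments}.
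\end{proof}

\section{Edge asymptotics}\label{sec:edge}

We fix a sequence $L\to\infty$. All subsequences extracted below are independent of the test function.

\subsection{The limiting operator.}
Choose an orthonormal eigenbasis $(u_k)$ of $\Ran\1\{H\le c_0\}$, with non-decreasing eigenvalues $\lambda_k$. Index it by an interval of $\Z$, so that $\Ran\Pi$ is spanned by the $u_k$ with $k\le0$. Put $e_k^L=L(\lambda_k-\lambda_F)$, and $e_k^L=\pm\infty$ for missing indices. By \eqref{dos},
\begin{equation}\label{count}
\#\{k:\ |\lambda_k|\le c_0,\ |e_k^L|\le K\}\le CK\qquad\text{for }K\ge1 .
\end{equation}
After extraction, each $e_k^L$ has a limit $e_k\in[-\infty,\infty]$. Let $I$ be the set of indices for which this limit is finite. On $\cK=\ell^2(I)$, let $D=\operatorname{diag}(e_k)$, and let $Q$ be the projection onto the indices $k\le0$. Then $D$ has compact resolvent, and $\1\{D<0\}\le Q\le\1\{D\le0\}$. At this stage we do not know that $\cK\ne0$.

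Choose finite sets $I_L$ increasing to $I$. Identify $L^2(\C)$ with a fixed Hilbert space containing $\cK$, by a unitary map which sends $u_k$ to the $k$-th basis vector for $k\in I_L$. We write $A_L\to A$ if the $A_L$ are uniformly bounded and converge strongly on $\cK$ to an operator $A:\cK\to\cK$. This convergence is preserved by products, hence by continuous functions of self-adjoint operators. Clearly $\Pi\to Q$.

\begin{lemma}\label{lem:M}
After extraction, there is a unital $*$-representation $M$ of $C(\Gamma)$ on $\cK$ such that $g_L\to M(g)$ for all $g\in\cS$. Moreover, $(P-\Pi)g_L\Pi$ converges to $Q^\perp M(g)Q$ in Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
The commutator
\begin{equation}\label{comm}
C_g=[H,Pg_LP]=P\big(W[P,g_L]+[P,g_L]W\big)P
\end{equation}
has kernel $O(L^{-1}m(x)e^{-|x-y|})$. If $|\lambda_k|\le c_0$, then $\|mu_k\|\le C$ by Lemma~\ref{lem:Agmon}. Therefore
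\begin{equation}\label{quasi}
\|(H-\lambda_k)Pg_Lu_k\|+\|P^\perp g_Lu_k\|\le C/L .
\end{equation}
Thus, for $k\in I$, the vector $g_Lu_k$ lies within $O(1/K)+o(1)$ of the span of the $u_l$ with $|e_l^L|\le K$. By \eqref{count}, these indices belong to a fixed finite subset of $I$ when $L$ is large.

Extract so that the measures $\bar u_lu_k\gamma$, pushed forward by $z\mapsto z/L$, converge weakly for all $k,l\in I$. By Lemma~\ref{lem:Agmon} they are tight and their limits are supported on $\Gamma$. It follows that $g_L\to M(g)$, where $\|M(g)\|\le\sup_\Gamma|g|$. The map $M$ preserves products and adjoints, and it extends to $C(\Gamma)$ by density.

For the last claim, we must show that the part of $(P-\Pi)g_L\Pi$ in which the two energies do not both satisfy $L|\lambda-\lambda_F|\le K$ is small. Consider first the columns or rows indexed by some $k$ with $|\lambda_k|\le c_0$. The two rescaled energies have opposite signs, so they differ by at least $\max(K,|e_k^L|)$. By \eqref{quasi}, applied to $g$ and $\bar g$, and by \eqref{count}, these columns and rows contribute at most
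\[
C\sum_{|\lambda_k|\le c_0}\max(K,|e_k^L|)^{-2}\le C/K
\]
to the squared norm. The remaining block is $\1\{H>c_0\}g_L\1\{H<-c_0\}$. Its norm is at most $C\|(P-\Pi)C_g\Pi\|_\HS$. Insert $1=\1\{d<0\}+\1\{d\ge0\}$ to the left of $C_g$ and use Lemma~\ref{lem:Agmon}. We obtain
\[
\|(P-\Pi)C_g\Pi\|_\HS\le C\big\|\1\{d<0\}e^{-\kappa_0d_-/2}C_g\big\|_\HS+C\big\|\1\{d\ge0\}C_ge^{-\kappa_0d_+/2}\big\|_\HS ,
\]
and the right side is at most $CL^{-1}(\int m^2e^{-\kappa_0|d|})^{1/2}\le CL^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:V}
After extraction, there is an operator $\cV$ on $\cK$, commuting with $M$, such that $c\le\cV\le C$ and
\begin{equation}\label{Jlim}
\int g_L\,\J\Big[\sum_k\phi_ku_k\Big]\to\langle\phi,M(g)\cV\phi\rangle
\end{equation}
for $g\in\cS$ and finitely supported $\phi\in\cK$. If $g$ is a smooth function of $\vartheta$ on each $\Gamma_j$, with derivative $g'$, then $M(g)$ preserves $\Dom D$ and
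\begin{equation}\label{CCR}
i[D,M(g)]=M(g')\cV .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\sum\phi_ku_k$, so that $\|Hu\|\to0$. Polarise $\J$, and extract so that all the rescaled measures $\J[u_k,u_l]\gamma$ converge. The limits are supported on $\Gamma$. The left side of \eqref{Jlim} then converges to a quadratic form $\cV(g)[\phi]$.

For positive $g\in\cS$, apply \eqref{current} and \eqref{ell} with $w=g_L$. This gives $cM(g)\le\cV(g)\le CM(g)$, with constants independent of $g$. These inequalities extend to indicators of Borel sets $B\subset\Gamma$. They force $\cV(\1_B)$ to act within the range of the projection $M(\1_B)$. Thus $\cV:=\cV(1)=\cV(\1_B)+\cV(\1_{\Gamma\setminus B})$ commutes with $M(\1_B)$, and $\cV(\1_B)=M(\1_B)\cV$. This proves \eqref{Jlim}.

For \eqref{CCR} we may take $g$ real, and extend it to $\cS$ as a function of $\vartheta$ near $\Gamma$. Lemma~\ref{lem:mult} with $h=g_L$, $\beta=\nabla g_L$ and $b=CL^{-2}$ gives
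\[
2\im\langle g_Lu,L(H-\lambda_F)u\rangle=\int(g')_L\,\J[u]+o(1).
\]
In the limit, this is \eqref{CCR} as an identity of forms on finitely supported vectors. These vectors form a core for $D$, and the right side of \eqref{CCR} is bounded. The claim follows.
\end{proof}

\subsection{Toeplitz structure.}

\begin{proposition}\label{prop:model}
There are a clock and a unitary identification $\cK=\bigoplus_{j=1}^nL^2(\T,\dd\theta)$ in which $M(g)$ is multiplication by $g(z_\theta^j)$, and $D=\bigoplus_jb_j(-i\partial_\theta+\alpha_j)$ with $b_j>0$ and $0\le\alpha_j<1$. In particular $Q=Q_-\oplus q$. Here $Q_-$ projects on all negative Fourier modes, and $q$ is a projection on the space $\C^n$ of zero modes.
\end{proposition}

\begin{proof}
By \eqref{CCR}, the subspace $\cK_j=M(\1_{\Gamma_j})\cK$ reduces $D$. Fix $j$, and let $g\in\cS$ equal $e^{i\vartheta}$ near $\Gamma_j$ and $1$ near the other components. Then $U=M(g)$ is unitary, and it is the identity on $\cK_j^\perp$. On $\cK_j$ we have $U^*DU=D+\cV$. The operator $D'=\cV^{-1/2}D\cV^{-1/2}$ on $\cK_j$ is self-adjoint with compact resolvent, and
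\begin{equation}\label{shift}
U^*D'U=D'+1 .
\end{equation}
Let $r$ be the number of its eigenvalues in $[-1,0)$. We show that $r=1$.

We use the index of a pair of orthogonal projections with compact difference \cite{ASS},
\[
\ind(Q,Q')=\dim(\Ran Q\cap\ker Q')-\dim(\ker Q\cap\Ran Q').
\]
It is additive, unitarily invariant, and zero when $\|Q-Q'\|<1$. When $Q-Q'$ is Hilbert--Schmidt it equals $\tr(Q-Q')^3=\|Q'^\perp Q\|_\HS^2-\|Q^\perp Q'\|_\HS^2$.

Since $\Pi$ has finite rank, the quantity $\|\Pi^\perp g_L\Pi\|_\HS^2=\|g_L\Pi\|_\HS^2-\|\Pi g_L\Pi\|_\HS^2$ does not change when $g$ is replaced by $\bar g$. Split $\Pi^\perp=(P-\Pi)+P^\perp$, and pass to the limit using Lemma~\ref{lem:M} and Proposition~\ref{prop:bulk} below. By Stokes' formula,
\[
\ind(Q,U^*QU)=\|Q^\perp UQ\|_\HS^2-\|Q^\perp U^*Q\|_\HS^2=\int_\cD\big(|\partial g|^2-|\bar\partial g|^2\big)=\frac1{2\pi i}\oint_\Gamma\bar g\,\dd g=1 .
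\]
Changing $Q$ by a finite rank operator does not affect this index, so we may replace $Q$ by $\1\{D<0\}$. Hence $\ind(\1\{D<0\},\1\{D+\cV<0\})=1$ on $\cK_j$.

By the resolvent formula, the projections $\1\{D+t\cV<a\}$ differ from one another by compact operators. They are norm-continuous in $t$ as long as $a$ is not an eigenvalue. By additivity, the index is therefore the net number of eigenvalues of $D+t\cV$ that leave $(-\infty,0)$ as $t$ runs from $0$ to $1$. These eigenvalues are strictly increasing in $t$, so
\[
1=\sum_{0<t\le1}\dim\ker(D+t\cV)=\sum_{0<t\le1}\dim\ker(D'+t)=r .
\]

By \eqref{shift}, $D'$ has simple spectrum $\alpha+\Z$ with $0\le\alpha<1$, and $U$ shifts its eigenvectors. Thus $\cK_j=L^2(\T,\dd\vartheta)$, with $U=e^{i\vartheta}$ and $D'=-i\partial_\vartheta+\alpha$. Since $\cV$ commutes with $U$, it is multiplication by a function $v$ with $c\le v\le C$. Define the clock on $\Gamma_j$ by
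\begin{equation}\label{clock}
\dd\theta=b\,\dd\vartheta/v,
\end{equation}
where $b$ makes the total length $2\pi$. The functions $v^{-1/2}e^{-i\alpha\vartheta}e^{i(k+\alpha)\theta}$, $k\in\Z$, form an orthogonal basis. They are eigenfunctions of $D=v^{1/2}D'v^{1/2}$ with eigenvalues $b(k+\alpha)$. Sending them to the Fourier modes $e^{ik\theta}$ gives the identification. The form of $Q$ follows from $\1\{D<0\}\le Q\le\1\{D\le0\}$.
\end{proof}

For $n=1$, every eigenfunction of $D$ is a Fourier mode. This justifies the description of the clock given after Theorem~\ref{thm:main}.

\subsection{Szeg\H{o}-type limit theorem.}
For real $f\in\cS$ and $t\in[0,1]$, let $T_t=1+\Pi(e^{tf_L}-1)\Pi$. This operator is positive, with uniformly bounded inverse. Differentiating the determinant gives
\begin{equation}\label{split}
\frac{\dd}{\dd t}\Upsilon(tf_L;\Pi)=\tr\big(\Pi f_L(P-\Pi)e^{tf_L}\Pi T_t^{-1}\big)+\tr\big(\Pi f_LP^\perp e^{tf_L}\Pi T_t^{-1}\big).
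\end{equation}

\begin{proposition}\label{prop:Szego}
The first term on the right of \eqref{split} converges boundedly to $t\,\Sigma^1(f)+\frac{\dd}{\dd t}\Upsilon(tF;q)$.
\end{proposition}

\begin{proof}
We write $f$ for $M(f)$. By Lemma~\ref{lem:M} and the convergence of $T_t^{-1}$, the term converges boundedly to
\[
\mathcal E(t)=\tr\big(QfQ^\perp e^{tf}Q(Qe^{tf}Q)^{-1}\big).
\]
On each circle $f$ is a Lipschitz function of $\theta$, and both sides of the desired identity are continuous for the $H^1(\T)$ norm. We may therefore assume that $f$ is a trigonometric polynomial. Write $f=f_-+F+f_+$ according to the sign of the frequencies.

We have $\mathcal E(t)=\tr(f(A_t-Q))$, where $A_t=e^{tf}Q(Qe^{tf}Q)^{-1}Q$ is the idempotent with range $e^{tf}\Ran Q$ and kernel $\ker Q$. Since $f_-$ preserves $\Ran Q$ and $f_+$ preserves $\ker Q$,
\[
A_t=e^{tf_+}a_te^{-tf_+},\qquad a_t=Q_-\oplus e^{tF}q(qe^{tF}q)^{-1}q .
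\]
Consequently
\[
A_t-Q=e^{tf_+}(a_t-Q)e^{-tf_+}+\int_0^te^{sf_+}[f_+,Q]e^{-sf_+}\dd s .
\]
The operators $a_t-Q$ and $[f_+,Q]$ have finite rank, and $f$ commutes with $f_+$. Hence
\[
\mathcal E(t)=\tr\big(f(a_t-Q)\big)+t\tr\big(f[f_+,Q]\big).
\]
The operator $a_t-Q$ acts within the zero modes, on which $f$ compresses to $F$. So the first trace is $\frac{\dd}{\dd t}\Upsilon(tF;q)$. In the second, $\tr(f[f_+,q])=0$ by cyclicity, and $\tr(f[f_+,Q_-])=\sum_j\sum_{k\ge1}k|\widehat f_{j,k}|^2$.
\end{proof}

\subsection{The clock; proof of Theorem~\ref{thm:clock}.}
By \eqref{m}, each profile $W_x$ has polynomial growth and satisfies $W_x(t)\sgn t\ge c_\sigma$ for $|t|\ge\sigma$, uniformly in $x$. The function $e^{2k^2}E_x(k)$ has derivative $C\int tW_x(t)e^{4kt-2t^2}\dd t>0$, and it has the sign of $k$ for large $|k|$. Thus $E_x$ has a single zero $k_x$, and $0<E_x'(k_x)\le C$.

Rotate so that $\nu(x)=1$, and let $\psi_k(z)=\exp(2kz-z^2/2-|z|^2/2)$. A Gaussian integral gives
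\[
P\big(W_x(\re z)\psi_k\big)=E_x(k)\psi_k,\qquad|\psi_k|^2=e^{2k^2}e^{-2(\re z-k)^2}.
\]

\begin{lemma}\label{lem:Liouville}
Let $u=Ge^{-|z|^2/2}$ with $G$ entire and $|u|\le Ce^{-c|\re z|}$. If $P(W_x(\re z)u)=0$, then $u$ is a multiple of $\psi_{k_x}$.
\end{lemma}

\begin{proof}
Subtracting a multiple of $\psi_{k_x}$, we may assume that $u(0)=0$. Then $\tilde u=u/z$ belongs to $\cB$, and $|\tilde u|\le Ce^{-c|\re z|}/(1+|z|)$. For $\chi=e^{-\epsilon|z|}$ with $\epsilon$ small, the kernel of $P$ gives
\[
|P(\chi\tilde u)-\chi\tilde u|\le C\epsilon\,\chi\,e^{-c|\re z|}/(1+|z|).
\]
By Fubini's theorem, $\int\overline{P(\chi\tilde u)}\,W_xu=0$. Taking real parts,
\[
\int\chi\,W_x(\re z)\,\frac{\re z}{|z|^2}\,|u|^2=O(\epsilon|\log\epsilon|).
\]
The integrand is non-negative and increases as $\epsilon\to0$. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
Fix $j$, and choose $k\in I$ whose basis vector has a non-zero component $\phi$ in $\cK_j=L^2(\T,\dd\vartheta)$. Then $\phi$ is an eigenfunction of $D$, so it is non-zero almost everywhere. The function $u=\sqrt L\,u_k$ satisfies $|u|\le Ce^{-c|d|}$ by \eqref{dos}. Take $\chi\in C_c^\infty(\R)$ with integral $1$. For $\xi\in\T$, define the following integrals over the collar of $L\Gamma_j$:
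\[
r_L(\xi)=\int\chi\big(L(\vartheta_L-\xi)\big)|u|^2,\qquad s_L(\xi)=\int\chi\big(L(\vartheta_L-\xi)\big)\J[u].
\]
These functions are uniformly bounded. By Lemmas~\ref{lem:M} and \ref{lem:V}, they converge weakly to $|\phi|^2$ and $v|\phi|^2$.

Let $x\in\Gamma_j$ be a point at which $\Gamma$ has a tangent and the profile exists, and put $\xi=\vartheta(x)$. Move $Lx$ to the origin by a magnetic translation, and rotate. By Montel's theorem, $u$ converges locally uniformly along subsequences. Since $\lambda_k\to0$, every limit satisfies the hypotheses of Lemma~\ref{lem:Liouville}, and is therefore a multiple of $\psi_{k_x}$. For this function, integration across the edge shows that the ratio of current to mass is
\[
v_*(\xi)=\tfrac12\,X(x)\cdot\nu(x)\,E_x'(k_x)=\tfrac12\,\frac{\dd\vartheta}{\dd s}\,E_x'(k_x).
\]
The exponential decay of $u$ allows us to pass to the limit in both integrals, so $s_L(\xi)-v_*(\xi)r_L(\xi)\to0$. This holds for almost every $\xi$. Dominated convergence gives $v|\phi|^2=v_*|\phi|^2$, so $v=v_*$, and \eqref{clock} concludes the proof.
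\end{proof}

\section{Bulk asymptotics}\label{sec:bulk}

The bulk term comes from the two-term product formula for Toeplitz operators, as in \cite{DL}. It does not involve the regularity of $V$.

\begin{proposition}\label{prop:bulk}
For $g\in\cS$, one has $\|P^\perp g_L\Pi\|_\HS^2\to\int_\cD|\bar\partial g|^2$. For real $f\in\cS$, the second term on the right of \eqref{split} converges to $t\,\Sigma^2(f)$, uniformly in $t\in[0,1]$.
\end{proposition}

\begin{proof}
By \eqref{A} and Taylor's formula, $P^\perp g_LP=-L^{-1}(\bar\partial g)_L\sA+O(L^{-2})$ in operator norm. Also $\sA^*\sA=P$, and $\|[\sA,h_L]\|=O(1/L)$ for $h\in\cS$. Hence
\[
Ph_LP^\perp g_LP=L^{-2}P(\partial h\,\bar\partial g)_LP+O(L^{-3}).
\]
The rank of $\Pi$ is $O(L^2)$, and \eqref{diag} gives $L^{-2}\tr(h_L\Pi)\to\int_\cD h$. The first claim follows.

For the second, put $h=|\partial f|^2=\frac14|\nabla f|^2$. The term equals $tL^{-2}\tr(\Pi h_Le^{tf_L}\Pi T_t^{-1})+O(1/L)$. Now
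\[
\Pi h_Le^{tf_L}\Pi=\Pi h_L\Pi T_t+\Pi h_L\Pi^\perp e^{tf_L}\Pi .
\]
By \eqref{moments} with $p=2$, the last operator is a product of two operators with bounded Hilbert--Schmidt norms, so its trace norm is bounded. The limit is therefore $t\int_\cD h=t\,\Sigma^2(f)$.
\end{proof}

\section{Conclusion: proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}.}
Take the subsequence, the clock and the projection $q$ of Section~\ref{sec:edge}. Write $\Lambda(f)$ for the right side of \eqref{main}, and $\Upsilon_N=\Upsilon(\cdot\,;\Pi_N)$. Integrating \eqref{split} and using Propositions~\ref{prop:Szego} and \ref{prop:bulk} gives $\Upsilon_N(g)\to\Lambda(g)$ for real $g\in C_c^\infty$.

Let $f=f_0+f_\infty$ be a test function. For every fixed $t\in\R$, the inequality $\log\det(1+A)\le\tr A$ and \eqref{diag} give
\[
0\le\Upsilon_N(tf_\infty)\le\int\big(e^{tf_\infty}-1-tf_\infty\big)\Pi_N(x,x)\to0 .
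\]
Given $0<\epsilon<1$, choose a real $g\in C_c^\infty$ with $\|f_0-g\|_{H^1}\le\epsilon$, and let $r=(f-g)/\epsilon$. By convexity and Proposition~\ref{prop:MT}, we have $\limsup\Upsilon_N(tr)\le C$ for $|t|\le1$, with $C$ independent of $\epsilon$. Convexity also gives
\[
\Upsilon_N(f)\le(1-\epsilon)\Upsilon_N\big(\tfrac g{1-\epsilon}\big)+\epsilon\Upsilon_N(r),\qquad
\Upsilon_N\big((1-\epsilon)g\big)\le(1-\epsilon)\Upsilon_N(f)+\epsilon\Upsilon_N\big(-(1-\epsilon)r\big).
\]
The functional $\Lambda$ is continuous on $H^1(\cD)$, by the trace theorem and the bi-Lipschitz invariance of $H^{1/2}$. Letting $N\to\infty$ and then $\epsilon\to0$ proves \eqref{main}.

Applied to all real multiples of $f$, \eqref{main} gives the convergence in law and of moments. If $n=1$, then $q\in\{0,1\}$ and $\Upsilon(F;q)=0$. Every sequence then has a subsequence along which $\Var\X(f)$ and $2\Upsilon_N(f)$ have the same finite limit. This proves the last claim. \qed

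\subsection{Proof of Theorem~\ref{thm:generic}.}
Suppose that $q$ is not diagonal in some limit constructed in Section~\ref{sec:edge}. Then $Q$ fails to commute with some $M(\1_{\Gamma_j})$, so $M(\1_{\Gamma_j})_{lk}\ne0$ for some $k\le0<l$. Since $\sum_iM(\1_{\Gamma_i})=1$, the same holds for some $i\ne j$. In particular, the mass of $u_k$ near each of $\Gamma_i$ and $\Gamma_j$ stays bounded below.

Let $\chi\in\cS$ equal $1$ near $\Gamma_j$ and $0$ near the other components. The functions $u_k,u_l$ decay exponentially away from the edge, and $\chi$ is locally constant near it. So \eqref{comm} gives
\[
(\lambda_l-\lambda_k)\langle u_l,\chi_Lu_k\rangle=\langle u_l,C_\chi u_k\rangle=O(e^{-cL}).
\]
Since $\lambda_k\le0\le\lambda_l$, we obtain $\lambda_k=O(e^{-cL})$. Thus $\mu$ is within $O(e^{-cL})$ of an eigenvalue of $H_N$ along the subsequence.

i) Let Assumptions~\ref{ass} hold at $\mu_0$. Then $H_N$ has $O(N)$ eigenvalues below $\mu_0$, and the points within $N^{-3}$ of them form a set of measure $O(N^{-2})$. By the Borel--Cantelli lemma, almost every $\mu<\mu_0$ lies in this set for only finitely many integers $N$. Countably many $\mu_0$ suffice to cover all admissible energies, except possibly the largest.

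ii) For small $a$, the potential $V_a=V+\sum a_j\chi_j$ satisfies Assumptions~\ref{ass}, with an edge close to $\Gamma$. Let $O_j$ be a small fixed neighbourhood of $\Gamma_j$ on which $\chi_j=1$. Put $V^j=(V-\mu-1)\1_{O_j}$ and $H^j_L=P+PV^j_LP$, acting on $\cB$.

The operator $PV^j_LP$ has trace norm $O(L^2)$, so $H_L^j$ has $O(L^2)$ eigenvalues in $[-\frac12,\frac12]$. It is also uniformly Lipschitz in $L$, because
\[
\partial_L\int V_L^j\rho=L^{-1}\int V_L^j\,(2\rho+z\cdot\nabla\rho)=O(\|u\|^2).
\]

Suppose that $(V_a,\mu)$ is resonant, and take $i,j,k$ as above. Let $\chi\in C_c^\infty(O_j)$ equal $1$ near the $j$-th component of the edge of $V_a$. On $O_j$ we have $V_a-\mu=1+V^j+a_j$. Commuting $P$ with $\chi_L$ again costs $O(e^{-cL})$, so
\[
\|(H_L^j+a_j)P\chi_Lu_k\|=O(e^{-cL}),\qquad\|P\chi_Lu_k\|\ge c .
\]
The same holds for $i$. Thus, for arbitrarily large $L$, the numbers $-a_i$ and $-a_j$ are within $O(e^{-cL})$ of the spectra of $H^i_L$ and $H^j_L$ respectively.

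For each integer $p$, take a grid of mesh $p^{-6}$ in $[p,p+1]$. By the Lipschitz bound, for infinitely many $p$ both distances are at most $Cp^{-6}$ at some grid point. The set of $a$ with this property has measure $O(p^6(p^2p^{-6})^2)=O(p^{-2})$. The Borel--Cantelli lemma completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:ex}.}
i) Take a Lipschitz potential satisfying a) which, near the unit circle, equals
\[
V=\mu+(|z|-1)\Big(2+\cos(2\arg z)\,\sin\log\log\frac1{||z|-1|}\Big).
\]
Along a sequence with $\sin\log\log\sqrt N\to\sigma$, Theorem~\ref{thm:clock} gives $\dd\theta\propto\dd s/(2+\sigma\cos(2\arg z))$. Let $\widehat z_k$ be the Fourier coefficients of the positively oriented parametrisation $\theta\mapsto z_\theta$. Then
\[
\Sigma^1(\re z)+\Sigma^1(\im z)=\tfrac12\sum_k|k||\widehat z_k|^2\ge\tfrac12\sum_kk|\widehat z_k|^2=\tfrac12 .
\]
Equality holds for $\sigma=0$. In general it forces $\widehat z_k=0$ for $k<0$, so that $e^{i\theta}\mapsto z_\theta$ is a M\"obius map. Then $\dd s/\dd\theta$ is a trigonometric polynomial of degree at most one in $\arg z$, which is false for $\sigma=1$. Hence the variance has no limit for a cutoff of either $\re z$ or $\im z$.

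ii) Let $V$ be smooth and even and satisfy Assumptions~\ref{ass}, with $\cD$ made of two discs exchanged by $z\mapsto-z$. If $\1\{H_N\le\mu\}$ has odd rank, take it as $\Pi_N$. Otherwise add an even or odd eigenfunction for the next eigenvalue. By Proposition~\ref{prop:model}, \eqref{Fermi} holds.

Let $f$ equal $1$ near one closed disc and $0$ near the other, so that $\Sigma(f)=0$. By \eqref{diag}, $\X(f)$ is an integer with probability tending to $1$. By symmetry, $\E\X(f)$ is a half-integer up to $o(1)$. Every limit $\xi_1-\E\xi_1$ therefore takes half-integer values, so it is uniform on $\{\pm\frac12\}$.

iii) Let $f=\re z$ near the closed unit disc. Consider potentials satisfying a) that equal $\mu+a(\arg z)(|z|-1)$ near the circle, with $a>0$ smooth. Their clock is proportional to $\dd s/a$. If this measure concentrates equally at $1$ and $-1$, then $f(z_\theta)$ tends to a step function, and $\Sigma^1(f)\to\infty$ by Fatou's lemma.

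We can thus construct such potentials $V_k$ with limiting variance larger than $k$, where $V_{k+1}-\mu$ is $V_k-\mu$ multiplied by a smooth function with values in $(0,1]$, equal to $1$ outside a thin annulus around the circle. By Theorem~\ref{thm:main} and Proposition~\ref{prop:model}, there is $N_k\ge k$ at which, for $V_k$, the energy $\mu$ is at most a simple eigenvalue and the variance exceeds $k$ for both $\1\{H_{N_k}<\mu\}$ and $\1\{H_{N_k}\le\mu\}$. If the later annuli are thin enough, the projection associated with the uniform limit $V$ is close to one of these two. Its variance at $N_k$ then exceeds $k$. Finally $V$ is continuous, and $V-\mu$ has the sign of $|z|-1$, since each point off the circle is modified only finitely many times. \qed

\end{document}
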